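\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Insoluble groups with the class sizes of a nilpotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}

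\begin{document}

\begin{abstract}
We construct a finite insoluble group, with trivial centre, whose set of conjugacy class sizes is that of a nilpotent group. This answers a question asked by Camina and Camina in 2006. Using classes of coprime sizes, we also prove that a group with the class sizes of a nilpotent group has no components. Our example is built on $\PSL_2(7)$, and we show that no other non-abelian simple group can be a composition factor of a normal subgroup whose Fitting subgroup has prime power order.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $\cs(G)$ for the set of sizes of its conjugacy classes. We say that $G$ has \emph{nilpotent class sizes} if $\cs(G)=\cs(H)$ for some finite nilpotent group $H$. In several special cases this forces $G$ to be nilpotent, for example when $\cs(G)=\{1,p^a,q^b,p^aq^b\}$ for distinct primes $p$ and $q$ \cite{C72}. In general it does not, as A.~R.~Camina and R.~D.~Camina showed in \cite{CC06}. They asked how much of nilpotency survives, and three of their questions are recorded in \cite[Question 4]{CC11}. Must a group with nilpotent class sizes be soluble? If it is not nilpotent, must it have non-trivial centre? If its Sylow subgroups are abelian, must it be nilpotent?

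The third question was answered positively by Zhou and Gorshkov \cite{ZG}. The second was answered negatively by Zhou \cite{Zhou}, and Zeng \cite{Zeng} has since given an infinite family of examples; all of these are soluble. In the direction of the first question, Navarro \cite{Nav} found a soluble group and an insoluble group with the same set of class sizes. To our knowledge the question itself has remained open. Our main result settles it, with a group which is a counterexample to the second question as well.

\begin{introthm}\label{A}
There is a finite insoluble group with trivial centre and nilpotent class sizes. Moreover, there is a $\{2,3,7\}$-number $n_0$ such that, for every multiple $n$ of $n_0$, some finite insoluble group has as its class sizes precisely the divisors of $n$.
\end{introthm}

Theorem~\ref{B} below uses the work of Camina, Mar\'oti, Pacifici, Parker, Rekv\'enyi, Saunders, Sotomayor, Tracey and van Beek \cite{CMP} on classes of coprime sizes. Two such classes $x^G$ and $y^G$ give a factorisation $G=C_G(x)C_G(y)$ in which every Sylow subgroup is conjugate into one of the factors. The idea of \cite{CMP} is to pass this factorisation down to an almost simple section, where it can be compared with the known factorisations \cite{FA,GGS}.

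Groups with nilpotent class sizes have many such pairs of classes. Let $m(G)$ be the least common multiple of the members of $\cs(G)$, and call $G$ \emph{saturated} if the $\pi$-part $m(G)_\pi$ lies in $\cs(G)$ for every set of primes $\pi$. It is easy to see that the saturated groups are exactly the direct factors of the groups with nilpotent class sizes (Lemma~\ref{fill}). Applying \cite{CMP} to the coprime sizes $m(G)_\pi$ and $m(G)_{\pi'}$ leads to the following restriction. As usual, a component is a subnormal quasisimple subgroup.

\begin{introthm}\label{B}
Let $G$ be a finite group and $\pi$ a set of primes. If $m(G)_\pi$ and $m(G)_{\pi'}$ lie in $\cs(G)$, then every minimal normal subgroup of $G$ is a $\pi$-group or a $\pi'$-group. If $G$ is saturated, then $G$ has no components.
\end{introthm}

The factorisation can also be passed to a simple section $T$ lying above the Fitting subgroup. The factors are then no longer centralisers of automorphisms of $T$, so the obstruction found in \cite{CMP} does not apply. Under the hypothesis of the next theorem, what remains is a factorisation of $T$ by two subgroups of coprime prime power indices. By a theorem of Guralnick \cite{Gur}, the only possibility is $\PSL_2(7)=\Sym(4)\,(7{:}3)$.

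\begin{introthm}\label{C}
Let $G$ be a finite group such that $m(G)_p\in\cs(G)$ for every prime $p$. Let $M$ be an insoluble normal subgroup of $G$, and assume that $F(M)$ is a $q$-group for some prime $q$. Then $q=3$, and every non-abelian composition factor of $M$ is isomorphic to $\PSL_2(7)$.
\end{introthm}

Theorem~\ref{C} tells us where to look for a counterexample. We prove Theorem~\ref{A} by realising this factorisation of $\PSL_2(7)$ with two vector stabilisers in characteristic $3$, so the exception in Theorem~\ref{C} does occur. A simpler form of the construction shows that soluble quotients are not restricted at all.

\begin{introthm}\label{D}
Every finite soluble group is a quotient of a soluble group with nilpotent class sizes. In particular, such groups can have arbitrarily large Fitting height.
\end{introthm}

Theorems~\ref{B} and~\ref{C} depend on the classification of finite simple groups, through the results that we quote. Theorems~\ref{A} and~\ref{D} use neither the classification nor any computer calculation. Some consequences, and a question which we leave open, are given in Section~\ref{sec:cons}.

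\section{Preliminaries}

From now on all groups are finite. We write $\Div(n)$ for the set of positive divisors of $n$, and $o(x)$ for the order of an element $x$. For a set of primes $\pi$, the $\pi$-parts of $n$ and $x$ are $n_\pi$ and $x_\pi$. Sets of integers are multiplied elementwise, so that $\cs(G\times H)=\cs(G)\cs(H)$.

We use the following facts without comment. If $x\in G$ and $X$ is subnormal in $G$, then $\abs{x^X}$ divides $\abs{x^G}$. The class size of the image of $x$ in a quotient of $G$ also divides $\abs{x^G}$. If $x$ and $y$ commute and have coprime orders, then $C_G(xy)=C_G(x)\cap C_G(y)$. Finally, by Burnside's $p^a$-lemma, no non-trivial element of a non-abelian simple group has a class of prime power size.

The first lemma uses the familiar device of adding direct factors of prime power order.

\begin{lemma}\label{fill}
\leavevmode
\begin{enumerate}[i)]
\item For each $n\ge1$ there is a nilpotent group $N$ with $\cs(N)=\Div(n)$.
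\item If $G$ is saturated, $m=m(G)$ and $m^2$ divides $n$, then $\cs(G)\Div(n/m)=\Div(n)$.
\item A group is saturated if and only if it is a direct factor of a group with nilpotent class sizes.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), take a direct product of non-abelian groups of order $p^3$, one for each prime factor $p$ of $n$ counted with multiplicity.

In ii) the left-hand side is clearly contained in the right. Given $d\in\Div(n)$, let $\pi$ be the set of primes $p$ with $d_p>(n/m)_p$. Since $m$ divides $n/m$, we see that $m_\pi$ divides $d$, and $d/m_\pi$ divides $n/m$. As $m_\pi\in\cs(G)$, this proves ii).

One implication in iii) follows from i) and ii). Conversely, nilpotent groups are saturated, and hence so is every group with nilpotent class sizes. If $G\times H$ is saturated, then $m(G)_\pi m(H)_\pi=ab$ for some $a\in\cs(G)$ and $b\in\cs(H)$. Then $a$ divides $m(G)_\pi$ and $b$ divides $m(H)_\pi$, so $a=m(G)_\pi$.
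\end{proof}

The argument in part i) of the next lemma goes back at least to \cite{C72}.

\begin{lemma}\label{max}
Let $G$ be a group.
\begin{enumerate}[i)]
\item Suppose that $\abs{x^G}=m(G)_\pi$, that $y\in C_G(x)$, and that $C_G(xy)=C_G(x)\cap C_G(y)$. Then $\abs{y^X}$ is a $\pi'$-number for every subnormal subgroup $X$ of $C_G(x)$.
\item Let $A$ and $M$ be normal subgroups of $G$ with $[A,M]=1$. If $a\in A$, $y\in M$ and $o(y)$ is coprime to $\abs{A\cap M}$, then $C_G(ay)=C_G(a)\cap C_G(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) holds because $\abs{(xy)^G}=m(G)_\pi\abs{y^{C_G(x)}}$ divides $m(G)$. For ii), let $g$ centralise $ay$. Then $z=a^{-1}a^g=y(y^g)^{-1}$ lies in $A\cap M\le Z(M)$. From $y=zy^g$ we get $z^{o(y)}=1$, so $z=1$ and $g$ centralises both $a$ and $y$.
\end{proof}

The following observation is due to Camina and Camina \cite{CC98}. We recall the short argument.

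\begin{lemma}\label{pp}
If $\abs{x^G}$ is a power of the prime $p$ and $A=\gen{x^G}$, then $A/O_p(A)$ is an abelian $p'$-group.
\end{lemma}

\begin{proof}
Kazarin's theorem \cite{Kaz} says that $A$ is soluble. We may assume that $O_p(A)=1$. For each prime $r\ne p$, the group $C_G(x)$ contains a Sylow $r$-subgroup of $G$ and hence contains $O_r(A)$. So $x$ and its conjugates centralise $F(A)$. Therefore $A=C_A(F(A))=Z(F(A))$.
\end{proof}

Next we state the results which rely on the classification.

\begin{lemma}\label{cfsg}
\leavevmode
\begin{enumerate}[i)]
\item If $x,y\in G$ have coprime class sizes and $K$ is a component of $G$, then $x$ or $y$ centralises $\gen{K^G}$.
\item If a non-abelian simple group $T$ has a proper subgroup of $p$-power index for two different primes $p$, then $T\cong\PSL_2(7)$ and these primes are $2$ and $7$.
\item If $K$ is quasisimple, then some prime divisor of $\abs{K}$ does not divide $\abs{Z(K)}$.
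\end{enumerate}
\end{lemma}

\begin{proof}
Part i) is contained in \cite[Theorem C]{CMP}, and ii) follows from the list in \cite[Theorem 1]{Gur}. By \cite[Theorem 4.9]{KLST}, the simple group $K/Z(K)$ has a non-trivial cyclic Sylow $r$-subgroup for some prime $r$. The Sylow $r$-subgroups of $K$ are then abelian, so by transfer $r$ does not divide the order of $K'\cap Z(K)=Z(K)$.
\end{proof}

The following two results are needed only to make the centre trivial in Theorem~\ref{A}. They are \cite[Theorem A]{Zeng} and the main theorem of \cite{CH}.

\begin{lemma}\label{zeng}
\leavevmode
\begin{enumerate}[i)]
\item If $p$ and $q$ are primes with $p\equiv1\pmod q$ and $p\ge q+2$, then there is a $\{p,q\}$-group with trivial centre whose set of class sizes is $\{1,p,p^{q+1}\}\{1,q\}$.
\item Every finite set of powers of a prime $p$ which contains $1$ is the set of class sizes of a $p$-group.
\end{enumerate}
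\end{lemma}

All class sizes in our examples are computed with the last lemma of this section.

\begin{lemma}\label{semi}
Let $G=N\rtimes K$, where $N=N_1\times\dots\times N_r$ and each $N_i$ is $K$-invariant. Let $g=n_1\cdots n_rh$ with $n_i\in N_i$ and $h\in K$, and define $C_i\subseteq N_i$ by $(n_ih)^{N_i}=C_ih$. Let $S$ be the subgroup of $C_K(h)$ consisting of the elements which leave every $C_i$ invariant. Then $h\in S$ and
\[
\abs{g^G}=\abs{C_1}\cdots\abs{C_r}\,\abs{K:S}.
\]
If $N_i$ is abelian, then $C_i=n_i[N_i,h]$ and $\abs{C_i}=\abs{N_i:C_{N_i}(h)}$.
\end{lemma}

\begin{proof}
We have $C_i=\{x^{-1}n_ix^{h^{-1}}\mid x\in N_i\}$. This gives the last statement, and shows that $g^N=C_1\cdots C_rh$. The group $K$ permutes the $N$-orbits in $g^G$ transitively, and the stabiliser of $g^N$ is $S$. Since both $N$ and $g$ stabilise $g^N$, so does $h$.
\end{proof}

\section{Proof of the main results}

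We start with Theorem~\ref{A}, for which the task is to construct an insoluble saturated group. We let $\PSL_2(7)\times E$ act on an elementary abelian $3$-group, where $E$ is abelian of exponent $28$. The $3$-part of a class size will be largest at elements having a large component in $E$. Such an element centralises that component, and so loses a factor from the $\{2,7\}$-part of its class size. The groups in the next lemma restore this factor. The balance in the proof, between the class of a $p$-element and that of a $p'$-element, is also the mechanism behind the examples in \cite{Zhou,Zeng}.

\begin{lemma}\label{comp}
Let $p\in\{2,7\}$ and $d=28_p$. There exist a $\{3,p\}$-group $Q$ with $Z(Q)=1$, an automorphism $\alpha$ of $Q$ of order $p$, and a power $k$ of $p$, such that the following hold in $Q\rtimes\gen{\alpha}$.
\begin{enumerate}[i)]
\item The number $\abs{y^Q}$ divides $3k$ for all $y\in Q$, and divides $3dk$ for all $y\in Q\gen{\alpha}$.
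\item There are $y,y'\in C_Q(\alpha)$ with $\abs{y^Q}=k$ and $\abs{(y')^Q}=3$.
\item There is $y\in Q\alpha$ with $\abs{y^Q}=3dk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the field of order $d$, and let $\omega\in D^\times$ have order $3$. Put $A=(\ZZ/d\ZZ)^4$ and $a=\abs{A}=d^4$. Let $\beta$ act on the first two and on the last two coordinates of $A$ by the companion matrix of $X^2+X+1$. Then $\beta$ has order $3$ and fixes only $0$.

Let $W$ be the additive group of all functions $A\to D$, and form $R=W\rtimes A$ with $A$ acting by translation. The centre of $R$ consists of the constant functions. Let $b$ be the automorphism of $R$ of order $3$ which acts as $\beta$ on $A$ and sends $f\in W$ to $\omega(f\circ\beta^{-1})$. It has no non-trivial fixed points in $Z(R)$ or in $R/W$. Hence $C_R(b)=C_W(b)$ is abelian. A function fixed by $b$ vanishes at $0$ and can be chosen freely at one point of each of the other $(a-1)/3$ orbits of $\gen{\beta}$. Therefore
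\[
\abs{R:C_R(b)}=d^{\,a+4-(a-1)/3}=d^{(2a+13)/3}.
\]
On the other hand, an element of order $d$ in $A$ has at least $d^{\,a-a/d}\ge d^{3a/4}$ conjugates under $W$. Since $a>52$, we have $3a/4>(2a+13)/3$. So the largest class size of $R$ is $p^j\abs{R:C_R(b)}$ for some $j\ge1$.

Define the integer $s\ge2$ by $d^s=p^{4j}$, and put $P=R^4\times D^s$. Let $b$ act on each copy of $R$ as above and on $D^s$ as multiplication by $\omega$. Then $C_P(b)$ is an abelian subgroup of $R^4$, and by the choice of $s$ the number
\[
k=\abs{P:C_P(b)}
\]
is also the largest class size of $R^4$. Set $Q=P\rtimes\gen{b}$. We have $C_Q(D^s)=P$, and $b$ fixes no non-trivial element of $Z(P)$, so $Z(Q)=1$. Let $\alpha$ centralise $R^4\gen{b}$ and act on $D^s$ as a $D$-linear transvection. This defines an automorphism of $Q$ of order $p$, and $\abs{[D^s,\alpha]}=d$.

Let $y\in Q\gen{\alpha}$. Then $\abs{y^Q}$ is $\abs{y^P}$ or $3\abs{y^P}$. If $y=(r,\delta)\alpha^i$ with $r\in R^4$ and $\delta\in D^s$, then
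\[
\abs{y^P}=\abs{r^{R^4}}\,\abs{[D^s,\alpha^i]},
\]
which divides $dk$, and divides $k$ when $\alpha^i=1$. If $y\notin P\gen{\alpha}$, we may conjugate $y$ so that its $3$-part is $b^{\pm1}$. Its $p$-part then lies in the abelian group $C_P(b)\times\gen{\alpha}$. Thus $C_P(y)=C_P(b)$ and $\abs{y^P}=k$. This proves i).

For ii), take $b$ and a non-zero vector of $D^s$ fixed by $\alpha$. For iii), take $y=(r,\delta)\alpha$ with $\abs{r^{R^4}}=k$ and $\delta\notin[D^s,\alpha]$. Then $\abs{y^P}=dk$. Since $b$ moves the coset $\delta+[D^s,\alpha]$, it moves $y^P$, and so $\abs{y^Q}=3dk$.
\end{proof}

We now describe the module. Let $T=\PSL_2(7)$, of order $2^3\cdot3\cdot7$. Its elements have orders $1$, $2$, $3$, $4$ and $7$. Fix elements $t_2$, $t_3$ and $t_7$ of orders $2$, $3$ and $7$; their class sizes are $21$, $56$ and $24$. The group $T$ acts transitively on $8$ points with stabiliser $7{:}3$, and on $7$ points with stabiliser $\Sym(4)$.

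Let $\FF$ be the field of order $3^6$. As $28$ divides $3^6-1$, there are $\iota,\zeta\in\FF^\times$ of orders $4$ and $7$. Let $X$ be the permutation $\FF T$-module on $8$ points, and let $Y$ consist of the vectors with coordinate sum zero in the permutation $\FF T$-module on $7$ points. An element $t\in T$ of order $2$, $4$ or $7$ has a cycle of length $o(t)$ on the $8$ points. Its eigenvalues on $X$ are therefore exactly the $o(t)$-th roots of unity. Also, $1$ is not an eigenvalue of $t_7$ on $Y$, because $t_7$ is a $7$-cycle and $7\ne0$ in $\FF$.

Let $E=\gen{e_0}\times\gen{e_1}\times\gen{e_2}\times\gen{e_3}$, where each $e_j$ has order $28$, and put $K=T\times E$. For a set of primes $\sigma$, let $E_\sigma$ be the Hall $\sigma$-subgroup of $E$. Table~\ref{chars} defines six homomorphisms $E\to\FF^\times$.

\begin{table}[h]
\begin{tabular}{ccccccc}\toprule
 & $\xi$ & $\lambda_1$ & $\lambda_2$ & $\nu_1$ & $\nu_2$ & $\mu$\\ \midrule
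$e_0$ & $-1$ & $\iota$ & $-1$ & $\zeta$ & $-\zeta$ & $\zeta$\\
$e_1$ & $1$ & $\iota$ & $\iota$ & $-1$ & $-1$ & $1$\\
$e_2$ & $1$ & $\iota$ & $\iota$ & $\zeta$ & $\zeta$ & $\zeta$\\
$e_3$ & $-1$ & $\iota$ & $-1$ & $\zeta$ & $-\zeta$ & $\zeta$\\ \bottomrule
\end{tabular}\vspace{3mm}
\caption{The characters of $E$ used in the construction.}\label{chars}
\end{table}

For such a homomorphism $\chi$, write $X_\chi$ and $Y_\chi$ for the $K$-modules obtained by letting $e\in E$ act as the scalar $\chi(e)$. Let $L$ be $\FF_3$ with $E$ acting through $\xi$, let $U$ be the augmentation ideal of $\FF_3E$, and let $T$ act trivially on $L$ and $U$. Define
\[
V'=X_{\lambda_1}\oplus X_{\lambda_2}\oplus X_{\nu_1}\oplus X_{\nu_2}\oplus Y_\mu
\qquad\text{and}\qquad V=U\oplus L\oplus V'.
\]
We regard $V$ as an $\FF_3K$-module and take all dimensions over $\FF_3$. Finally, set $c=28^3-1$ and
\[
h_0=(1,e_0),\qquad h_1=(t_7,e_1),\qquad h_2=(t_2,e_2),\qquad h_3=(t_3,e_3).
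\]

\begin{lemma}\label{module}
The module $V$ is faithful, $C_V(K)=0$, and the following hold.
\begin{enumerate}[i)]
\item Every subgroup $B$ of $E$ is the stabiliser in $E$ of some $u_B\in U$.
\item We have $\dim C_V(h)\ge c$ for all $h=(t,e)\in K$. If equality holds, then $C_V(h)\le U$ and $o(t)\in\{1,3\}$.
\item The dimension of $C_V(h_j)$ is $c$ for $j=0,3$ and is $c+1$ for $j=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $3$ does not divide $\abs{E}$, the regular module $\FF_3E$ is the direct sum of $U$ and the line of $E$-fixed vectors. The projection of $\sum_{b\in B}b$ to $U$ therefore has stabiliser $B$, which gives i). In particular $E$ is faithful on $U$. As $T$ is trivial on $U$ and faithful on $X$, the group $K$ is faithful on $V$. No summand has a non-zero $E$-fixed vector, so $C_V(K)=0$. Furthermore,
\[
\dim C_U(e)=\abs{E}/o(e)-1\ge c\qquad\text{for all } e\in E,
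\]
with equality when $o(e)=28$.

Observe that $(t,e)$ fixes a non-zero vector of $X_\chi$ or $Y_\chi$ exactly when $\chi(e)^{-1}$ is an eigenvalue of $t$ on $X$ or $Y$, respectively. To prove ii), it remains to show that $(t,e)$ fixes a non-zero vector of $L\oplus V'$ whenever $o(t)\in\{2,4,7\}$. If $\xi(e)=1$, then it fixes $L$. So assume that $\xi(e)=-1$. Writing $e=\prod_j e_j^{a_j}$, this means that $a_0+a_3$ is odd.

If $o(t)=4$, there is a non-zero fixed vector in $X_{\lambda_1}$, since $\lambda_1(e)^4=1$. If $o(t)=2$, note that $\lambda_1(e)/\lambda_2(e)=(-\iota)^{a_0+a_3}=\pm\iota$. Hence one of the fourth roots of unity $\lambda_1(e)$, $\lambda_2(e)$ is $\pm1$, and there is a non-zero fixed vector in $X_{\lambda_1}$ or $X_{\lambda_2}$. If $o(t)=7$, note that $\nu_1(e)^{14}=1$ and $\nu_2(e)=\xi(e)\nu_1(e)=-\nu_1(e)$. Hence one of $\nu_1(e)$, $\nu_2(e)$ is a seventh root of unity, and there is a non-zero fixed vector in $X_{\nu_1}$ or $X_{\nu_2}$. This proves ii).

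For iii), we check that $C_{V'}(h_j)=0$ for each $j$. The only eigenvalue of $1$ or $t_3$ in characteristic $3$ is $1$, and no character in Table~\ref{chars} is trivial on $e_0$ or $e_3$. This deals with $h_0$ and $h_3$. The eigenvalues of $t_2$ are $\pm1$, while the five characters occurring in $V'$ take the value $\iota$ or $\zeta$ at $e_2$. This deals with $h_2$. The values of $\lambda_1$, $\lambda_2$, $\nu_1$ and $\nu_2$ at $e_1$ are not seventh roots of unity, and $\mu(e_1)=1$ is not an eigenvalue of $t_7$ on $Y$. This deals with $h_1$. Finally, each $h_j$ has a fixed space of dimension $c$ on $U$, and it fixes $L$ precisely when $j=1$ or $2$.
\end{proof}

For $p\in\{2,7\}$, let $Q_p$, $\alpha_p$ and $k_p$ be given by Lemma~\ref{comp}. Let $K$ act on $Q_p$ through the homomorphism $\varphi_p\colon K\to\gen{\alpha_p}$ which is trivial on $T$ and satisfies
\[
\varphi_2(e_1)=\varphi_2(e_3)=\alpha_2,\quad \varphi_2(e_0)=\varphi_2(e_2)=1,\qquad
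\varphi_7(e_2)=\varphi_7(e_3)=\alpha_7,\quad \varphi_7(e_0)=\varphi_7(e_1)=1.
\]
If $e\in E$ and $\varphi_p(e)\ne1$, then $e$ is not a $p$-th power in $E$, and so $o(e)_p=28_p$.

\begin{lemma}\label{G0}
The group $G_0=(V\times Q_2\times Q_7)\rtimes K$ is insoluble and saturated, and $Z(G_0)=1$.
\end{lemma}

\begin{proof}
The group $G_0$ contains $T$, so it is insoluble. A central element centralises $V$, and so lies in $V\times Q_2\times Q_7$ because $K$ is faithful on $V$. Hence it lies in $C_V(K)\times Z(Q_2)\times Z(Q_7)=1$.

Put $\ell=\dim V$ and
\[
m=3^{\ell-c+2}\cdot k_2\abs{K}_2\cdot k_7\abs{K}_7.
\]
We show that every class size of $G_0$ divides $m$, and that $m_\pi\in\cs(G_0)$ for all $\pi\subseteq\{2,3,7\}$. This implies that $m=m(G_0)$ and that $G_0$ is saturated.

Write $g\in G_0$ as $vy_2y_7h$, where $v\in V$, $y_p\in Q_p$ and $h=(t,e)\in K$. Let $\mathcal{C}_p$ be the orbit of $y_p\varphi_p(h)$ under $Q_p$ in $Q_p\rtimes\gen{\alpha_p}$. By Lemma~\ref{semi},
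\begin{equation}\label{size}
\abs{g^{G_0}}=\abs{V:C_V(h)}\,\abs{\mathcal{C}_2}\,\abs{\mathcal{C}_7}\,\abs{K:S},
\end{equation}
where $S$ is the stabiliser in $C_K(h)$ of $v+[V,h]$, $\mathcal{C}_2$ and $\mathcal{C}_7$, and $h\in S$.

We first prove that $\abs{g^{G_0}}$ divides $m$. Let $p\in\{2,7\}$. By Lemma~\ref{comp} i) and the remark preceding the present lemma, $\abs{\mathcal{C}_p}$ divides $3k_p\,o(e)_p$. Since $o(e)$ divides $\abs{S}$, the $p$-part of \eqref{size} divides $k_p\abs{K}_p$.

For the prime $3$ it is enough to show that $\abs{V:C_V(h)}\,\abs{K:S}_3\le3^{\ell-c}$. As $\abs{K}_3=3$, this is clear if $\dim C_V(h)>c$. Otherwise, Lemma~\ref{module} ii) gives $\dim C_V(h)=c$, $C_V(h)\le U$ and $o(t)\in\{1,3\}$, and we must show that $3$ divides $\abs{S}$. If $o(t)=3$, this follows from $h\in S$. If $t=1$, then $h$ is a $3'$-element and $V=C_V(h)\oplus[V,h]$. The coset $v+[V,h]$ therefore contains a vector of $U$. Now $T$ centralises $h$, $U$, $Q_2$ and $Q_7$, so $T\le S$.

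Next, let $\sigma\subseteq\{2,7\}$. We find a class of size $m_\sigma$. Let $v_2\in X_{\lambda_1}$ be one of the $8$ points, and let $v_7\in Y_\mu$ be the sum of six of the $7$ points. Their stabilisers in $T$ have the coprime indices $8$ and $7$. Moreover, $E_7$ fixes $v_2$ and $E_2$ fixes $v_7$. Take
\[
h=1,\qquad v=u_{E_{\sigma'}}+\sum_{p\in\sigma}v_p.
\]
For $p\in\sigma$ choose $y_p\in C_{Q_p}(\alpha_p)$ with $\abs{\mathcal{C}_p}=k_p$, and for $p\notin\sigma$ put $y_p=1$. Then $K$ stabilises $\mathcal{C}_2$ and $\mathcal{C}_7$, so $S$ is the stabiliser of $v$. An element $(t',e')$ of $K$ fixes $v$ if and only if $e'\in E_{\sigma'}$ and $t'$ fixes $v_p$ for each $p\in\sigma$. Hence $\abs{K:S}=\abs{T}_\sigma\abs{E}_\sigma$, and \eqref{size} gives $\abs{g^{G_0}}=m_\sigma$.

It remains to find a class of size $m_3m_\sigma$. Take $h=h_j=(t,e_j)$ as in Table~\ref{corners}, which also defines $\varepsilon\in\{0,1\}$. By Lemma~\ref{module} iii), in each row we have
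\[
\abs{t^T}=3^\varepsilon\abs{T}_\sigma\qquad\text{and}\qquad\dim C_V(h)=c+\varepsilon.
\]

\begin{table}[h]
\begin{tabular}{ccccc}\toprule
$\sigma$ & $h$ & $(\varphi_2(h),\varphi_7(h))$ & $\abs{t^T}$ & $\varepsilon$\\ \midrule
$\emptyset$ & $(1,e_0)$ & $(1,1)$ & $1$ & $0$\\
$\{2\}$ & $(t_7,e_1)$ & $(\alpha_2,1)$ & $24$ & $1$\\
$\{7\}$ & $(t_2,e_2)$ & $(1,\alpha_7)$ & $21$ & $1$\\
$\{2,7\}$ & $(t_3,e_3)$ & $(\alpha_2,\alpha_7)$ & $56$ & $0$\\ \bottomrule
\end{tabular}\vspace{3mm}
\caption{The choice of $h$ for a class of size $m_3m_\sigma$.}\label{corners}
\end{table}

For $p\in\sigma$, use Lemma~\ref{comp} iii) to choose $y_p$ with $\abs{\mathcal{C}_p}=3\cdot28_p\,k_p$. For $p\notin\sigma$, use Lemma~\ref{comp} ii) to choose $y_p\in C_{Q_p}(\alpha_p)$ with $\abs{\mathcal{C}_p}=3$. In both cases $\alpha_p$ stabilises $\mathcal{C}_p$; in the first case this is because $\alpha_p=\varphi_p(h)$ and $h\in S$. So $K$ stabilises $\mathcal{C}_2$ and $\mathcal{C}_7$.

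Put $B=\gen{e_j}E_{\sigma'}$ and $v=u_B$. The $K$-orbit of $v$ lies in $C_U(e_j)$, and
\[
C_U(e_j)\cap[V,h]=C_U(e_j)\cap[U,e_j]=0.
\]
Thus an element of $C_K(h)$ stabilises $v+[V,h]$ only if it fixes $v$. It follows that $S=C_T(t)\times B$. Since $\abs{E:B}=\abs{E}_\sigma/28_\sigma$, formula \eqref{size} gives
\[
\abs{g^{G_0}}=3^{\ell-c-\varepsilon}\cdot 9\cdot28_\sigma\prod_{p\in\sigma}k_p\cdot3^\varepsilon\abs{T}_\sigma\cdot\frac{\abs{E}_\sigma}{28_\sigma}=m_3m_\sigma,
\]
and the proof is complete.
\end{proof}

\begin{thmA}
There is a finite insoluble group with trivial centre and nilpotent class sizes. Moreover, there is a $\{2,3,7\}$-number $n_0$ such that, for every multiple $n$ of $n_0$, some finite insoluble group has as its class sizes precisely the divisors of $n$.
\end{thmA}

\begin{proof}
Let $m=m(G_0)$ and $n_0=m^2$. Given a multiple $n$ of $n_0$, take a nilpotent group $N$ with $\cs(N)=\Div(n/m)$. By Lemmas~\ref{fill} and~\ref{G0}, the insoluble group $G_0\times N$ satisfies $\cs(G_0\times N)=\Div(n)$. This proves the second statement, and already gives insoluble groups with nilpotent class sizes.

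For the first statement, write $m=2^{a_2}3^{a_3}7^{a_7}$. For $q\in\{2,3,7\}$, let $Z_q$ be the group given by Lemma~\ref{zeng} i) with $p=43$. Put
\[
G=G_0\times Z_2^{a_2}\times Z_3^{a_3}\times Z_7^{a_7}.
\]
Then $G$ is insoluble and $Z(G)=1$. For a certain set $\Omega$ of powers of $43$ containing $1$, we have
\[
\cs(G)=\cs(G_0)\Div(m)\,\Omega=\Div(m^2)\,\Omega.
\]
By Lemmas~\ref{fill} i) and~\ref{zeng} ii), this is the set of class sizes of a nilpotent group.
\end{proof}

We turn to the restrictions which every such group must satisfy.

\begin{thmB}
Let $G$ be a finite group and $\pi$ a set of primes. If $m(G)_\pi$ and $m(G)_{\pi'}$ lie in $\cs(G)$, then every minimal normal subgroup of $G$ is a $\pi$-group or a $\pi'$-group. If $G$ is saturated, then $G$ has no components.
\end{thmB}

\begin{proof}
Let $x$ and $y$ have class sizes $m(G)_\pi$ and $m(G)_{\pi'}$. Let $J$ be a component of $G$, and put $M=\gen{J^G}$. By Lemma~\ref{cfsg} i), one of $x$ and $y$ centralises $M$. Suppose that $x$ does. Then $\gen{x^G}$ centralises $M$, so $\gen{x^G}\cap M\le Z(M)$, and the orders of $Z(M)$ and $Z(J)$ have the same prime divisors. If $w\in J$ has order coprime to $\abs{Z(J)}$, then both parts of Lemma~\ref{max} together show that $\abs{w^J}$ is a $\pi'$-number. The case of $y$ is symmetric. We have proved the following.
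\begin{quote}
$(\ast)$ As $w$ ranges over the elements of $J$ of order coprime to $\abs{Z(J)}$, the numbers $\abs{w^J}$ are either all $\pi$-numbers or all $\pi'$-numbers.
\end{quote}

An abelian minimal normal subgroup has prime power order. A non-abelian one has the form $\gen{J^G}$ with $J$ a simple component. In that case every prime $p$ dividing $\abs{J}$ divides a class size of $J$, since $J$ is not the union of the conjugates of the centraliser of a Sylow $p$-subgroup. So the first statement follows from $(\ast)$.

Now suppose that $G$ is saturated and has a component $J$. By Lemma~\ref{cfsg} iii), there is a non-central $w\in J$ of order coprime to $\abs{Z(J)}$. Let $p$ be a prime dividing $\abs{w^J}$. Applying $(\ast)$ with $\pi=\{p\}$, we find that $\abs{w^J}$ is a power of $p$. This contradicts Burnside's lemma in $J/Z(J)$.
\end{proof}

\begin{thmC}
Let $G$ be a finite group such that $m(G)_p\in\cs(G)$ for every prime $p$. Let $M$ be an insoluble normal subgroup of $G$, and assume that $F(M)$ is a $q$-group for some prime $q$. Then $q=3$, and every non-abelian composition factor of $M$ is isomorphic to $\PSL_2(7)$.
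\end{thmC}

\begin{proof}
Let $J$ be a non-abelian composition factor of $M$, and write it as a quotient of a subnormal subgroup $H$ of $M$. Let $\tau$ be the set of primes $p\ne q$ such that $J$ has a proper subgroup of $p$-power index. We claim that every $q'$-element of $J$ has class size a $(\tau\cup\{q\})$-number.

Fix a prime $p\notin\tau\cup\{q\}$ and $x\in G$ with $\abs{x^G}=m(G)_p$. By Lemma~\ref{pp}, the soluble group $\gen{x^G}$ has a normal Hall $q'$-subgroup $A$. This subgroup is normal in $G$ and contains $x_{q'}$. Now $A\cap M$ is a soluble normal $q'$-subgroup of $M$ and $F(M)$ is a $q$-group, so $A\cap M=1$ and $[A,M]=1$.

Let $y$ be a $q'$-element of $C_H(x)$. Then $x_{q'}y$ is a $q'$-element which commutes with $x_q$. Using Lemma~\ref{max} ii), we obtain
\[
C_G(xy)=C_G(x_q)\cap C_G(x_{q'}y)=C_G(x_q)\cap C_G(x_{q'})\cap C_G(y)=C_G(x)\cap C_G(y).
\]
As $C_H(x)$ is subnormal in $C_G(x)$, Lemma~\ref{max} i) shows that $p$ does not divide $\abs{y^{C_H(x)}}$. On the other hand, $\abs{H:C_H(x)}$ divides $\abs{x^G}$ and so is a power of $p$. Since $p\notin\tau$, the group $C_H(x)$ maps onto $J$. Every $q'$-element of $J$ is then the image of such an element $y$, and hence has class size coprime to $p$. This proves the claim.

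Suppose that $\abs{\tau}\le1$. Choose a prime $r\ne q$ dividing $\abs{J}$ such that $\tau\subseteq\{r\}$. By the claim, a non-trivial element in the centre of a Sylow $r$-subgroup of $J$ has class size a power of $q$, contrary to Burnside's lemma. So $\abs{\tau}\ge2$, and Lemma~\ref{cfsg} ii) gives $J\cong\PSL_2(7)$ and $\tau=\{2,7\}$. In particular $q\ne2$, so the claim applies to the involutions of $J$. Their class has size $21$, and therefore $q=3$.
\end{proof}

The hypotheses of Theorem~\ref{C} hold for $G_0$ and its normal subgroup $M=V'\rtimes T$, whose Fitting subgroup is the $3$-group $V'$.

For a soluble group, Hall subgroups supply all the stabilisers we need, and we can work in coprime characteristic. The regular module then takes the place of $V$.

\begin{thmD}
Every finite soluble group is a quotient of a soluble group with nilpotent class sizes. In particular, such groups can have arbitrarily large Fitting height.
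\end{thmD}

\begin{proof}
Let $W$ be soluble of order $k$, and let $q$ be a prime not dividing $k$. Put $H=W\times\gen{e}\times\gen{f}$, where $e$ and $f$ have order $k$, and let $N=\FF_qH$ be the regular module. Let $H$ act on $R=(\ZZ/k\ZZ)^2$, with $W$ and $e$ acting trivially and $f$ sending $(r,s)$ to $(r,r+s)$. By Lemma~\ref{fill} i) and ii), it suffices to prove that the soluble group $G=(N\times R)\rtimes H$ is saturated.

Put $a=\abs{H}-\abs{H}/k$. For $h\in H$, we have $\dim C_N(h)=\abs{H}/o(h)$, so $\abs{[N,h]}$ divides $q^a$, with equality if $o(h)=k$. Also, $\abs{[R,h]}$ is the order of the component of $h$ in $\gen{f}$, and so divides $o(h)$. Lemma~\ref{semi} now shows that every class size of $G$ divides $q^a\abs{H}$.

Let $\sigma$ be a set of primes not containing $q$, and let $B$ be a Hall $\sigma'$-subgroup of $H$. The element $\sum_{b\in B}b$ of $N$ has class size $\abs{H}_\sigma$. Next, $h=ef_\sigma$ is central in $H$ and has order $k$, and $\abs{[R,h]}=k_\sigma$. Let $v\in C_N(h)$ be the sum of the elements of $B\gen{h}$. Since $N=C_N(h)\oplus[N,h]$, the subgroup $S$ of Lemma~\ref{semi} for the element $vh$ is $B\gen{h}$, which has index $\abs{H}_\sigma/k_\sigma$ in $H$. Hence $vh$ has class size $q^a\abs{H}_\sigma$, and $G$ is saturated.
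\end{proof}

\section{Some consequences of Theorem A}\label{sec:cons}

The first corollary says that the class sizes of any nilpotent group can be enlarged, by a nilpotent direct factor, to a set which does not force solubility.

\begin{corollary}
For every nilpotent group $H$, there are a nilpotent group $N$ and an insoluble group $G$ with $\cs(G)=\cs(H\times N)$.
\end{corollary}

\begin{proof}
Let $n=n_0\,m(H)^2$, and choose a nilpotent group $N$ with $\cs(N)=\Div(n/m(H))$. Since $H$ is saturated, Lemma~\ref{fill} gives $\cs(H\times N)=\Div(n)$. Now apply Theorem~\ref{A}.
\end{proof}

Next, we note that the first statement of Theorem~\ref{B} does not extend from minimal normal subgroups to chief factors.

\begin{corollary}
Let $\pi$ be a set of primes containing at least one, but not all, of $2$, $3$ and $7$. Then there is a group $G$ with trivial centre which is not $\pi$-separable, but which has the same class sizes as the direct product of a $\pi$-group and a $\pi'$-group.
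\end{corollary}

\begin{proof}
The group with trivial centre constructed for Theorem~\ref{A} has $\PSL_2(7)$ as a quotient, and every nilpotent group is such a direct product.
\end{proof}

The class of groups with nilpotent class sizes is closed under direct products. Combining our two constructions therefore gives the following.

\begin{corollary}
If $W$ is soluble and $r\ge0$, then $W\times\PSL_2(7)^r$ is a quotient of a group with nilpotent class sizes. \qed
\end{corollary}

\begin{remark}
Theorem~\ref{A} has no analogue for class sizes counted with multiplicity, since Cossey, Hawkes and Mann \cite{CHM} proved that this multiset determines whether a group is nilpotent.

We do not know whether a group $G$ with nilpotent class sizes can have a non-abelian composition factor other than $\PSL_2(7)$. By Theorem~\ref{C}, this could happen only if the Fitting subgroup of the soluble residual of $G$ has order divisible by at least two primes.
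\end{remark}

\end{document}
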